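\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[round]{natbib}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\newcommand{\ba}{{\bm{\alpha}}}
\newcommand{\bb}{{\bm{\beta}}}
\newcommand{\bl}{\bm{\lambda}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\X}{\mathcal{X}}

\title{A Short Proof of the Asymptotic Equivalence of Fixed-size and
Varying-size Determinantal Point Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

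\begin{document}
\maketitle

\begin{abstract}
A $k$-DPP is a Determinantal Point Process (DPP) conditioned to have $k$
points. Barthelm\'e, Amblard and Tremblay showed that when $k$ is a fixed
fraction of the number $n$ of items, its inclusion probabilities of any fixed
order are within $O(n^{-1})$, in normalised total variation, of those of a DPP
with expected size $k$. Their argument rests on saddlepoint expansions. We
give a self-contained proof that uses no expansion and no limit theorem. The
inclusion probabilities of both processes are bounded above by those of the
DPP with expected size $k+1$, and it is then enough to compare total masses.
The resulting bound is explicit, holds at every finite size, and needs no
assumption on the spectrum.
\end{abstract}

Determinantal Point Processes \citep{Macchi} are models for random subsets
whose elements repel one another. Their inclusion probabilities are minors of
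a single matrix, which makes them easy to work with. The size of the subset is
random, however, and applications often call for the fixed-size version, or
$k$-DPP \citep{KT}, in which that convenience is lost.

\citet{BAT} showed that the loss is asymptotically small. Their main result
(Theorem 2.1 in that paper) compares a $k$-DPP with the \emph{matched} DPP,
which is rescaled to have $k$ points on average, and gives an $O(n^{-1})$ rate
for inclusion probabilities of each fixed order. They reduce the question to
diagonal matrices, approximate elementary symmetric polynomials by the
saddlepoint method, and expand a ratio of two such approximations by
perturbing the saddlepoint.

The diagonal case is known in survey sampling as rejective sampling.
\citet{Hajek} obtained expansions for its inclusion probabilities of orders
one and two, and \citet{BLR} treated all orders using Edgeworth series. The
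errors there are governed by the variance of the size of the matched process,
so they yield the rate $n^{-1}$ when that variance is of order $n$. Closer in
spirit to the present work, \citet{RS} give an elementary, non-asymptotic
comparison of first-order probabilities, up to a multiplicative constant.

In this work we replace the asymptotic analysis with one inequality:
\emph{a set is no more likely to be included in a $k$-DPP than in the DPP with
expected size $k+1$}. The inequality takes a few lines of induction to prove,
and the theorem follows from it by counting.

Several ingredients are borrowed. The reduction to diagonal matrices is that
of \citet{BAT}, and goes back to the mixture representation of \citet{HKPV}.
The induction proves one half of a classical fact, that the mode of a sum of
independent Bernoulli variables is within one of its mean
\citep{Darroch,Samuels}. That fact has already been used by \citet{DCV} to
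choose a rescaling when sampling $k$-DPPs. Bounding total variation by a
one-sided inequality and a count of mass is also a standard device, used for
instance by \citet{Freedman}. What we add is the comparison with expected size
$k+1$, and the observation that it gives the whole theorem. All the
probabilistic steps are proved below, including the borrowed ones.

Section \ref{sec:background} sets up notation. Section \ref{sec:equiv} states
the theorem, proves it, and checks that the rate is sharp. The short
determinant calculation behind the reduction is in the appendix.

\section{Background}
\label{sec:background}

\subsection{Notation}

The ground set is $\Omega=\{1,\ldots,n\}$. The letters $\ba,\bb$ always stand
for subsets of $\Omega$ of size $m$, and $A,B$ for subsets of any size. For a
matrix $\bM$, we write $\bM_{A,B}$ for the submatrix with rows in $A$ and
columns in $B$, with a colon meaning all rows or all columns, and
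$\bM_A=\bM_{A,A}$. The empty determinant is 1. The elementary symmetric
polynomials are $e_m(\mathbf{x})=\sum_{\bb}\prod_{i\in\bb}x_i$.

Throughout, $\bL=\bU\diag(\bl)\bU^\top$ is a positive definite $n\times n$
matrix, with $\bU$ orthogonal and eigenvalues
$\bl=(\lambda_1,\ldots,\lambda_n)$.

\subsection{Some lemmas}

We use two textbook identities. For $\bM$ of size $n\times n$ and
$\bD=\diag(x_1,\ldots,x_n)$, the expansion in principal minors reads
\begin{equation}
  \label{eq:minors}
  \det(\bI+\bM\bD)=\sum_{A}\det\bM_A\prod_{i\in A}x_i .
\end{equation}
For $\bM$ of size $m\times n$ and $\bN$ of size $n\times m$, the Cauchy--Binet
formula reads $\det(\bM\bN)=\sum_{\bb}\det\bM_{:,\bb}\det\bN_{\bb,:}$. We also
need a counting bound.

\begin{lemma}[Total mass]
  \label{lm:mass}
  If $\mathbf{x}\in[0,1]^n$ sums to an integer $s\geq m$, then
  $\binom{s}{m}\leq e_m(\mathbf{x})\leq s^m/m!$.
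\end{lemma}
\begin{proof}
  The quantity $m!\,e_m(\mathbf{x})$ is the sum of $x_{i_1}\cdots x_{i_m}$
  over ordered tuples of distinct indices. Once $j$ indices are fixed, the
  remaining entries of $\mathbf{x}$ add up to a number in $[s-j,s]$. Summing
  over $i_m$, then $i_{m-1}$, and so on, gives
  $s(s-1)\cdots(s-m+1)\leq m!\,e_m(\mathbf{x})\leq s^m$.
\end{proof}

\subsection{DPPs and $k$-DPPs}

\begin{definition}
  For $t>0$, the DPP with L-ensemble $t\bL$ gives the set $A$ probability
  $t^{|A|}\det\bL_A/\det(\bI+t\bL)$. The $k$-DPP with L-ensemble $\bL$ is this
  process conditioned to have size $k$. It gives each set $A$ of size $k$
  probability $\det\bL_A/e_k(\bl)$, whatever the value of $t$.
\end{definition}

Both normalising constants come from
$\sum_A t^{|A|}\det\bL_A=\det(\bI+t\bL)=\prod_i(1+t\lambda_i)$, a case of
\eqref{eq:minors}. Taking a logarithmic derivative shows that the DPP has
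expected size
\[
  \mu(t)=\sum_{i=1}^n\eta_i(t),\qquad\text{where}\quad
  \eta_i(t)=\frac{t\lambda_i}{1+t\lambda_i}.
\]
Each $\eta_i$ increases continuously from 0 to 1. So for $0<k<n$ there is a
unique $\tilde t$ with $\mu(\tilde t)=k$. The \emph{matched DPP} is the one
with L-ensemble $\tilde t\,\bL$. In the notation of \citet{BAT},
$\tilde t=e^{\nu}$.

\subsection{Diagonal DPPs and $k$-DPPs}
\label{sec:diag}

The DPP with L-ensemble $t\diag(\bl)$ gives $B$ probability
$\prod_{i\in B}\eta_i(t)\prod_{i\notin B}(1-\eta_i(t))$. In other words, its
membership indicators $z_1,\ldots,z_n$ are independent Bernoulli variables
with means $\eta_i(t)$. Conditioning them on $\sum_i z_i=k$ produces the
$k$-DPP with L-ensemble $\diag(\bl)$. We are free to use any $t$ in this
description, and the proof depends on that freedom.

\section{Asymptotic equivalence of $k$-DPPs and DPPs}
\label{sec:equiv}

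\subsection{Some intuition}

The inclusion probabilities of a $k$-DPP may lie above or below those of the
matched DPP, so a direct comparison has to estimate the size of each
difference. Suppose instead that we raise $t$ until the DPP has $k+1$ points
on average. Conditioning on size $k$ now asks for fewer points than usual, and
we may expect it to lower \emph{every} inclusion probability. Returning to the
matched value of $t$ lowers them all too. When differences have a known sign,
adding up their absolute values only requires knowing total masses, and one
extra point changes the total mass by a relative amount $O(1/k)$.

\subsection{Main result}

Let $\X$ be the $k$-DPP with L-ensemble $\bL$ and $\tilde\X$ the matched DPP.
Write $\pi(\ba)=P(\ba\subseteq\X)$ and
$\tilde\pi(\ba)=P(\ba\subseteq\tilde\X)$. We use the same distance as
\citet{BAT}.

\begin{definition}
  The normalised total variation distance at order $m$ is
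  \[
    D_m(\pi,\tilde\pi)=\binom{k}{m}^{-1}\sum_{\ba}
    \bigl|\pi(\ba)-\tilde\pi(\ba)\bigr| .
  \]
\end{definition}

\begin{thm}
  \label{thm:main}
  For every positive definite $n\times n$ matrix $\bL$ and all
  $1\leq m\leq k<n$,
  \begin{equation}
    \label{eq:main}
    D_m(\pi,\tilde\pi)\leq
    2\left(\frac{(k+1)^m}{k(k-1)\cdots(k-m+1)}-1\right).
  \end{equation}
  In particular, if $m$ and $r\in(0,1)$ are fixed and $k=\lfloor rn\rfloor$,
  then along any sequence of positive definite matrices $\bL_n$ we have
  $D_m(\pi_n,\tilde\pi_n)=O(n^{-1})$ as $n\to\infty$.
\end{thm}

\begin{rem}
  The last sentence is Theorem 2.1 of \citet{BAT}, without their assumption
  that $\Tr\left((\bL_n+\bI)^{-2}\bL_n\right)$ diverges.
\end{rem}

\begin{rem}
  For $m=1$ the bound says that $\sum_i|\pi(i)-\tilde\pi(i)|\leq2$, regardless
  of $n$, $k$ and $\bL$.
\end{rem}

The proof has three steps:
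\begin{enumerate}
\item We pass to diagonal L-ensembles (section \ref{sec:reduction}).
\item We show what happens to a sum of Bernoulli variables, below its mean,
  when one term is removed (section \ref{sec:remove}).
\item We deduce the comparison with expected size $k+1$, and add up (section
  \ref{sec:inclusion}).
\end{enumerate}

\subsubsection{Reduction to diagonal DPPs}
\label{sec:reduction}

Let $\rho$ and $\tilde\rho$ be the analogues of $\pi$ and $\tilde\pi$ for the
L-ensemble $\diag(\bl)$. The matched value $\tilde t$ is unchanged, and
$\tilde\rho(\bb)=\prod_{i\in\bb}\eta_i(\tilde t)$.

\begin{lemma}
  \label{lm:reduction}
  $D_m(\pi,\tilde\pi)\leq D_m(\rho,\tilde\rho)$.
\end{lemma}

This is Lemma 2.1 of \citet{BAT}. It holds because the same stochastic matrix
maps $\rho$ to $\pi$ and $\tilde\rho$ to $\tilde\pi$. Appendix
\ref{app:reduction} gives a direct proof that does not go through projection
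DPPs.

\subsubsection{Removing a term from a Bernoulli sum}
\label{sec:remove}

Let $z_1,\ldots,z_n$ be independent Bernoulli variables with means
$q_1,\ldots,q_n$. For $A\subseteq\Omega$ and an integer $j$, set
\[
  S_A=\sum_{i\in A}z_i,\qquad \mu_A=\sum_{i\in A}q_i,\qquad
  f_A(j)=P(S_A=j).
\]

\begin{lemma}
  \label{lm:remove}
  If $j\geq0$ and $\mu_A\geq j+1$, then for every $i\in A$,
  \[
    f_{A\setminus\{i\}}(j-1)\;\leq\;f_A(j)\;\leq\;f_{A\setminus\{i\}}(j).
  \]
\end{lemma}
\begin{proof}
  Put $B=A\setminus\{i\}$. Since $f_A(j)=q_if_B(j-1)+(1-q_i)f_B(j)$, it is
  enough to show that $f_B(j-1)\leq f_B(j)$. We use induction on $j$. For
  $j=0$ the left side is zero. For $j\geq1$ we have $\mu_B\geq j$, so the
  lemma at $j-1$, applied to $B$, gives
  $f_{B\setminus\{l\}}(j-1)\geq f_B(j-1)$ for all $l\in B$. Hence
  \[
    j\,f_B(j)=\sum_{l\in B}P(z_l=1,\,S_B=j)
    =\sum_{l\in B}q_l\,f_{B\setminus\{l\}}(j-1)
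    \geq\mu_B\,f_B(j-1)\geq j\,f_B(j-1). \qedhere
  \]
\end{proof}

\subsubsection{Inclusion probabilities, and one extra point}
\label{sec:inclusion}

Choose $t_+>\tilde t$ with $\mu(t_+)=k+1$, and set $q_i=\eta_i(t_+)$. If
$k+1=n$ there is no finite $t_+$, and we set every $q_i=1$. In both cases
$\sum_iq_i=k+1$. Define $\rho_+(\bb)=\prod_{i\in\bb}q_i$.

\begin{lemma}
  \label{lm:domination}
  For every $\bb$, we have $\tilde\rho(\bb)\leq\rho_+(\bb)$ and
  $\rho(\bb)\leq\rho_+(\bb)$.
\end{lemma}
\begin{proof}
  If $k+1=n$ then $\rho_+=1$ and there is nothing to prove. Otherwise, the
  first inequality holds because each $\eta_i$ is increasing. For the second,
  section \ref{sec:diag} with $t=t_+$ gives
  \[
    \rho(\bb)=P\bigl(z_i=1\text{ for all }i\in\bb\bigm|S_\Omega=k\bigr)
    =\rho_+(\bb)\,\frac{f_{\Omega\setminus\bb}(k-m)}{f_\Omega(k)} .
  \]
  Remove the elements of $\bb$ from $\Omega$ one at a time. After $a<m$
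  removals, the remaining set $A$ has $\mu_A\geq k-a+1$, so the left
  inequality of Lemma \ref{lm:remove} applies with $j=k-a$. Chaining these $m$
  inequalities gives $f_{\Omega\setminus\bb}(k-m)\leq f_\Omega(k)$.
\end{proof}

We can now prove Theorem \ref{thm:main}. A set of size $k$ has $\binom km$
subsets of size $m$, so $\sum_\bb\rho(\bb)=\binom km$. Lemma \ref{lm:mass},
with $s=k$ and with $s=k+1$, gives $\sum_\bb\tilde\rho(\bb)\geq\binom km$ and
$\sum_\bb\rho_+(\bb)\leq(k+1)^m/m!$. By Lemma \ref{lm:domination},
\[
  \sum_\bb\bigl|\rho(\bb)-\tilde\rho(\bb)\bigr|
  \leq\sum_\bb\bigl(\rho_+(\bb)-\rho(\bb)\bigr)
     +\sum_\bb\bigl(\rho_+(\bb)-\tilde\rho(\bb)\bigr)
  \leq2\left(\frac{(k+1)^m}{m!}-\binom km\right).
\]
Dividing by $\binom km$ and applying Lemma \ref{lm:reduction} gives
\eqref{eq:main}. The ratio in \eqref{eq:main} equals
$\prod_{j=1}^m\bigl(1+\frac{j}{k-j+1}\bigr)$, so for fixed $m$ the bound is
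$m(m+1)/k+O(k^{-2})$. This is $O(n^{-1})$ when $k=\lfloor rn\rfloor$, and the
proof is complete. \qed

\subsection{Can the rate be improved?}
\label{sec:sharp}

It cannot, at any order. The two examples below play no part in the proof.
Both satisfy the trace assumption of \citet{BAT} when $k=\lfloor rn\rfloor$.

For $m\geq2$, take $\bL=\bI$. Then $\pi(\ba)=\binom km/\binom nm$ and
$\tilde\pi(\ba)=(k/n)^m$, so
\begin{equation}
  \label{eq:flat}
  D_m(\pi,\tilde\pi)=\prod_{j=0}^{m-1}\frac{1-j/n}{1-j/k}-1
  \geq\binom m2\left(\frac1k-\frac1n\right).
\end{equation}

For $m=1$, take $\bL$ diagonal, with $k-1$ entries equal to $\gamma^2$, one
equal to $4\gamma$, one equal to $\gamma$, and the other $n-k-1$ equal to 1.
The last group contributes $(n-k-1)/4$ to the trace in question. Let
$\gamma\to\infty$ with $n$ and $k$ fixed. In the limit the $k$-DPP contains
the first $k-1$ items and one of the next two, with probabilities $4/5$ and
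$1/5$. For each $c>0$,
\[
  \mu(c/\gamma)\to k-1+\frac{4c}{1+4c}+\frac{c}{1+c},
\]
which is strictly increasing in $c$ and equals $k$ at $c=1/2$. Hence
$\gamma\tilde t\to1/2$, and the matched DPP includes the same two items with
limiting probabilities $2/3$ and $1/3$. The other items contribute nothing to
the limiting distance, so $D_1\to4/(15k)$. Taking $\gamma$ large enough for
each $n$ gives a sequence with $D_1\geq1/(4k)$.

\begin{rem}
  In the second example, the variance of $|\tilde\X|$ tends to $4/9$, and one
  ratio $\rho(i)/\tilde\rho(i)$ tends to $6/5$. The trace assumption, which
  bears on $\bL_n$ before rescaling, therefore does not by itself imply the
  pointwise estimate $\rho=\tilde\rho\,(1+O(n^{-1}))$ used in the saddlepoint
  proof. Theorem \ref{thm:main} shows that the conclusion in total variation
  holds all the same.
\end{rem}

\section{Discussion}

The equivalence of $k$-DPPs and DPPs in total variation follows from a
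monotonicity property of Bernoulli sums, and does not depend on a central
limit theorem. Since \eqref{eq:main} is not asymptotic, it also covers $k$
much smaller than $n$, and orders that grow with $k$. Its right side is at most
$2\bigl(\exp\frac{m(m+1)}{2(k-m+1)}-1\bigr)$, which tends to zero whenever
$m=o(\sqrt k)$. By \eqref{eq:flat}, this range cannot be enlarged when
$k=\lfloor rn\rfloor$. The argument does not give the higher-order corrections
of \citet{BAT} or their approximations to elementary symmetric polynomials,
for which the saddlepoint method remains the natural tool.

\appendix
\section{Appendix}

\subsection{Proof of Lemma \ref{lm:reduction}}
\label{app:reduction}

Let $\bK=(\bI+t\bL)^{-1}t\bL=\bU\diag(\eta_1(t),\ldots,\eta_n(t))\bU^\top$ and
$\bD=\diag(x_1,\ldots,x_n)$. Take determinants in the identity
$\bI+t\bL(\bI+\bD)=(\bI+t\bL)(\bI+\bK\bD)$, expand using \eqref{eq:minors},
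and compare the coefficients of $\prod_{i\in\ba}x_i$. This gives the usual
formula for the marginal kernel,
\[
  \sum_{A\supseteq\ba}t^{|A|}\det\bL_A=\det(\bI+t\bL)\,\det\bK_\ba .
\]
By Cauchy--Binet, $\det\bK_\ba=\sum_\bb W_{\ba\bb}\prod_{i\in\bb}\eta_i(t)$,
where $W_{\ba\bb}=(\det\bU_{\ba,\bb})^2$. Therefore, for all $t>0$,
\[
  \sum_{A\supseteq\ba}t^{|A|}\det\bL_A
  =\sum_\bb W_{\ba\bb}\prod_{i\in\bb}t\lambda_i
     \prod_{i\notin\bb}(1+t\lambda_i)
  =\sum_\bb W_{\ba\bb}\sum_{B\supseteq\bb}t^{|B|}\prod_{i\in B}\lambda_i .
\]
Evaluating at $\tilde t$ and dividing by $\det(\bI+\tilde t\,\bL)$ gives
$\tilde\pi(\ba)=\sum_\bb W_{\ba\bb}\,\tilde\rho(\bb)$. Extracting the
coefficient of $t^k$ and dividing by $e_k(\bl)$ gives
$\pi(\ba)=\sum_\bb W_{\ba\bb}\,\rho(\bb)$. Finally $W_{\ba\bb}\geq0$, and
$\sum_\ba W_{\ba\bb}=\det(\bU_{:,\bb}^\top\bU_{:,\bb})=1$ by Cauchy--Binet
again. So
\[
  \sum_\ba\bigl|\pi(\ba)-\tilde\pi(\ba)\bigr|
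  \leq\sum_\bb\sum_\ba W_{\ba\bb}\bigl|\rho(\bb)-\tilde\rho(\bb)\bigr|
  =\sum_\bb\bigl|\rho(\bb)-\tilde\rho(\bb)\bigr| ,
\]
which proves the lemma. \qed

\end{document}
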